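\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp finite-sample distribution theory\\ for the split likelihood ratio test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split likelihood ratio test of universal inference is valid for every null
hypothesis, every estimator and every sample size. Strieder and Drton described
its power by a limit theorem for fixed dimension, local alternatives, the maximum
likelihood estimator and null hypotheses with a tangent cone. We prove a
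finite-sample version without these four restrictions. In a smooth
$d$-dimensional model, the power differs from its Gaussian counterpart by at most
a constant times $d/\sqrt n$. The bound is uniform over null hypotheses,
alternatives and estimators with squared error of order $d/n$. Its order is
optimal, and the noncentral split chi-square approximation can fail as soon as
$d$ is of order $\sqrt n$. We also locate the detection boundary of the test in
the whole range $d=o(n)$ and derive optimal splitting ratios. The minimax ratio
is $1/2$ for convex hypotheses and $(\sqrt5-1)/2$ for arbitrary hypotheses. For
linear hypotheses, the optimal ratio is asymptotically given by an explicit
equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Universal inference, due to Wasserman, Ramdas and Balakrishnan \cite{WRB}, turns
a likelihood into a test that holds its level in finite samples. An estimator is
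computed from one part of the data, and its likelihood on the other part is
compared with the largest likelihood under the null hypothesis. This \emph{split
likelihood ratio test} (SLRT) is most useful when the null hypothesis has a
complicated shape or the dimension is large. Since the test is conservative, one
would like to know its power in these situations, and the division of the data
that makes the power largest.

Strieder and Drton \cite{SD} found the limit law of the statistic under local
alternatives in fixed dimension. For smooth hypotheses this is their
\emph{noncentral split chi-square distribution}, from which they computed
splitting ratios numerically. Dunn et al.\ \cite{Dunn} found the ratio that
minimizes the expected squared radius of a Gaussian confidence set. Tse and
Davison \cite{TD} examined the roles of the level and of nuisance parameters, and
Tse \cite{Tse} applied the null limit law to model confidence sets. Shi and Drton
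\cite{ShiD} analyzed a Gaussian mixture. The closest finite-sample result is that
of Takatsu \cite{Tak}, who approximates the coverage probability of universal
confidence sets, allowing growing dimension, general estimators and
misspecification. That result concerns a single null point, the true one. We are
not aware of earlier error bounds for the power against composite hypotheses.

The aim of this paper is to give such bounds, with optimal order and with no
condition on the null hypothesis. After recalling the test
(Section~\ref{sec:back}), we show that the Gaussian approximation to the power
has error $O(d/\sqrt n)$, and we give an example with error of exactly this order
(Section~\ref{sec:main}). The critical dimension for the split chi-square law is
therefore $n^{1/2}$. For comparison, Wilks' approximation under the null
hypothesis in exponential families extends to $d=o(n^{2/3})$ \cite{Por}. Our
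proof starts from the observation that, given the estimator, the Gaussian
rejection region is convex whatever the null hypothesis is. We then determine
optimal splitting ratios analytically, including for singular hypotheses
(Section~\ref{sec:split}). Our error bounds use more smoothness than \cite{SD}.
Section~\ref{sec:dqm} shows that, without a rate, the extension to arbitrary
hypotheses and estimators holds under the original smoothness condition.
Section~\ref{sec:concl} lists what remains open.

\paragraph{Notation.} We write $\|\cdot\|$ for Euclidean and operator norms,
$\|x-H\|=\inf_{h\in H}\|x-h\|$, and $t_+=\max(t,0)$. The vectors $X,Y,Z$ are
independent with law $\gamma=\mathcal N_d(0,\Id)$, and $\Phi$ is the standard
normal distribution function. Convex sets are taken to be Borel, and suprema of
likelihoods are assumed measurable. Unless we say otherwise, $C$ and $c$ are
positive constants that depend only on the constants $K,r$ of
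Section~\ref{sec:main} and may change from line to line.

\section{Background on the test and its limit law}\label{sec:back}

Consider a model $\{P_\vartheta:\vartheta\in\Theta\}$, $\Theta\subset\R^d$, with
densities $p_\vartheta$, and a nonempty null hypothesis $\Theta_0\subset\Theta$.
An i.i.d.\ sample of size $n$ from $P_\theta$ is divided into parts $D_0$ and
$D_1$ of sizes $n_0=m_0n$ and $n_1=m_1n$. We put $\rho=m_0/m_1$. Let $\ell_0$ be
the log-likelihood of $D_0$, and let $\hat\theta\in\Theta$ be any estimator based
on $D_1$. The SLRT rejects when
\[
\Lambda_n=2\Big(\ell_0(\hat\theta)-\sup_{\vartheta\in\Theta_0}\ell_0(\vartheta)\Big)
\]
exceeds $t_\alpha=2\log(1/\alpha)$. It has level $\alpha$ \cite{WRB}.

The limit theorem of \cite{SD} fixes $d$, $m_0$ and a point
$\theta_0\in\Theta_0$ interior to $\Theta$. Its assumptions are the following.
\begin{itemize}
\item[(A1)] The model is differentiable in quadratic mean at $\theta_0$ with
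nonsingular information $I(\theta_0)$. Near $\theta_0$, the map
$\vartheta\mapsto\log p_\vartheta(x)$ has a $P_{\theta_0}$-square-integrable
Lipschitz constant.
\item[(A2)] $\hat\theta$ is the maximum likelihood estimator (MLE), and both it
and the null MLE are consistent under $P_{\theta_0}$.
\item[(A3)] The sets $\sqrt n(\Theta_0-\theta_0)$ converge to a set $H_0$.
\end{itemize}
For $\theta=\theta_0+h/\sqrt n$, Theorem 3.1 of \cite{SD} states that
\begin{equation}\label{eq:SD}
\Lambda_n\overset{\mathcal D}{\longrightarrow}
\|X+\sqrt{m_0}I(\theta_0)^{1/2}h-I(\theta_0)^{1/2}H_0\|^2-\|X-\sqrt\rho\,Y\|^2 .
\end{equation}
For $0\le k<d$, the distribution
$\mathrm{split}_{m_0}\text{-}\chi^2_{d-k,d}(\delta)$ is that of
$\|X-H\|^2-\|X-\sqrt\rho\,Y\|^2$, where $H$ is a $k$-dimensional affine space at
distance $\sqrt{m_0\delta}$ from the origin.

\section{Finite-sample theory for the SLRT}\label{sec:main}

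We work at the true parameter $\theta$, which may be at any distance from
$\Theta_0$. Let $I=I(\theta)$ be nonsingular, use the coordinates
$u=I^{1/2}(\vartheta-\theta)$, and put $f_u=\log(p_\vartheta/p_\theta)$. Fix
$K\ge1$ and $0<r\le1$. For a subsample $D$ of size $N$, define
\[
S_D=\frac1{\sqrt N}\sum_{x\in D}\nabla f_0(x),\qquad
W_D=\sup_{\|u\|\le r}\Big\|\frac1{\sqrt N}\sum_{x\in D}
\big(\nabla^2f_u(x)-\E\nabla^2f_u\big)\Big\|.
\]
We make three assumptions under $P_\theta$. None of them involves $\Theta_0$ or
$\hat\theta$.
\begin{itemize}
\item[(B1)] The ball $\|u\|\le r$ lies in the parameter space, and $f_u$ is
almost surely twice continuously differentiable on it, with $\E\nabla f_0=0$ and
$\mathrm{Cov}(\nabla f_0)=\Id$. For $\|u\|\le r$ and $\|w\|=1$,
\begin{gather*}
\|\E\nabla^2f_u+\Id\|\le\min(K\|u\|,\tfrac12),\qquad
\mathrm{Var}\big(w^T(\nabla f_u-\nabla f_0)\big)\le K^2\|u\|^2,\\
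\E\exp(|w^T\nabla f_u|/K)\le2 .
\end{gather*}
\item[(B2)] For $N\ge d$, we have $\E W_D^3\le K^3d^{3/2}$.
\item[(B3)] For $N\ge d$, the event
$\Omega_D=\{\sum_{x\in D}f_u(x)\le-N/K\text{ whenever }\|u\|>r\}$
has probability at least $1-K\sqrt{d/N}$.
\end{itemize}
Condition (B3) is a quantitative form of consistency.

The Gaussian problem is described by
\[
T=\sqrt n\,I^{1/2}(\Theta_0-\theta),\qquad \delta=\inf_{h\in T}\|h\|^2,\qquad
H=\sqrt{m_0}\,T,\qquad b=\sqrt{n_0}\,I^{1/2}(\hat\theta-\theta).
\]
More generally, $T$ may be any nonempty set that agrees with
$\sqrt nI^{1/2}(\Theta_0-\theta)$ on the ball of radius $r\sqrt n$. For a linear
hypothesis we can thus take $T$ to be an affine space, even if $\Theta\ne\R^d$.

We use one expansion throughout. Let $L(h)=\sum_{x\in D}f_{h/\sqrt N}(x)$. If
$W_D\le\sqrt N/4$ and $\|h\|,\|h+v\|\le r\sqrt N$, then Taylor's formula and (B1)
give
\begin{equation}\label{eq:taylor}
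\begin{gathered}
2\big(L(h)-L(h+v)\big)=a\|v\|^2-2v^T\nabla L(h),\\
\tfrac14\le a\le\tfrac74,\qquad |a-1|\le(K\|h\|+K\|v\|+W_D)/\sqrt N,
\end{gathered}
\end{equation}
where $a$ depends on $h$, $v$ and the data. Long vectors $v$ are handled by the
implication
\begin{equation}\label{eq:long}
a\ge\tfrac14,\quad\|v\|\ge8\|y\|+2\sqrt{t_+}
\quad\Longrightarrow\quad a\|v\|^2-2v^Ty\ge t .
\end{equation}

\begin{remark}\label{rem:ex}
Consider an exponential family in its natural parametrization, with $\Theta$
convex and log-partition function $\psi$. Suppose that the ball $\|u\|\le1/K_0$
lies in the parameter space and that $\|\nabla^2\psi(u)-\Id\|\le K_0\|u\|$ on it,
where $K_0\ge1$. Then (B1)--(B3) hold with $r=1/(2K_0)$ and with $K$ depending
only on $K_0$. Indeed, $\nabla f_u-\nabla f_0$ is nonrandom, $W_D=0$, and
$\log\E\exp(u^T\nabla f_0)\le\frac34\|u\|^2$ for $\|u\|\le r$. If
$\|S_D\|\le r\sqrt N/16$, then \eqref{eq:taylor} gives $L\le-Nr^2/16$ on the
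sphere of radius $r\sqrt N$. By concavity the same holds outside the sphere, and
Markov's inequality gives (B3).

For centered normal vectors in $\R^q$, parametrized by the precision matrix, the
eigenvalues of $\nabla^2\psi(u)$ lie between $(1\pm\sqrt2\|u\|)^{-2}$ for
$\|u\|<1/\sqrt2$. Here $K$ and $r$ are absolute constants, for all $q$ and all
true covariance matrices. This covers every hypothesis about a covariance matrix,
including the singular factor analysis hypothesis simulated in \cite{SD}.
\end{remark}

We need three standard facts about Gaussian measures.
\begin{itemize}
\item[(G1)] The total variation distance between $\mathcal N_d(\mu,\Sigma)$ and
$\gamma$ is at most $C(\|\mu\|+\sqrt d\,\|\Sigma-\Id\|)$, by Pinsker's
inequality.
\item[(G2)] The points of a convex set that lie within distance $s$ of its
complement have $\gamma$-measure at most $Cd^{1/4}s$ \cite{Ball,Ben}.
\item[(G3)] The density of $\|Z-\mu\|$ is at most $C$. For $d\ge2$, the density
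of $\|Z-\mu\|^2$ is at most $C/\sqrt d$. Both bounds hold because $\|Z-\mu\|^2$
is a mixture of the central laws $\chi^2_{d+2j}$, $j\ge0$.
\end{itemize}
We also need a central limit theorem over convex sets.

\begin{lemma}[Normal approximation on convex sets]\label{lem:clt}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ in $\R^d$ with mean zero and covariance $\Id$.
Suppose that $\E\exp(|w^T\xi_1|/K)\le2$ for all unit vectors $w$. Then, for every
convex set $A$,
\[
\Big|P\Big(N^{-1/2}\sum_i\xi_i\in A\Big)-\gamma(A)\Big|\le\frac{Cd}{\sqrt N}.
\]
\end{lemma}

Bounds of this order over convex sets were recently obtained by Zhilova
\cite{Zh26}; see also \cite{Ben,FK,Ling}. We claim no novelty for the order, and
prove the version we need in the appendix.

\subsection{Arbitrary estimators}

Define
\[
G_a(y)=\inf_{v\in H-b}\big(a\|v\|^2-2v^Ty\big),\qquad A_a=\{y:G_a(y)\ge t\}.
\]
Then $G_1(X-b)=\|X-H\|^2-\|X-b\|^2$. The sets $A_a$ increase with $a$. They are
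intersections of half-spaces, and so they are convex for every $H$. The next
lemma shows that a change of $a$ acts on them essentially as a dilation.

\begin{lemma}[Stability of the rejection region]\label{lem:shell}
For $0\le\eps\le\frac12$, $\mu\in\R^d$ and $\frac12\le\tau\le1$,
\[
P(\mu+\tau Z\in A_{1+\eps}\setminus A_{1-\eps})
\le C\eps\big(\sqrt d+\|\mu\|+d^{1/4}\sqrt{t_+}\big).
\]
\end{lemma}

\begin{proof}
A constraint with $v=0$ is either vacuous or makes all $A_a$ empty, so we may
ignore it. The constraint for a vector $v$ of length $s>0$ is
\[
v^Ty/s\le o_a(s):=as/2-t/(2s),
\]
and $o_{1+\eps}(s)-o_{1-\eps}(s)=\eps s$. Write $A_a=A_a'\cap A_a''$, where
$A_a'$ uses the constraints with $s\ge2\sqrt{t_+}$ and $A_a''$ uses the others.
It suffices to prove the bound for each of these two families.

If $s\ge2\sqrt{t_+}$, then $o_{1-\eps}(s)\ge s/8$. Hence
$A'_{1-\eps}\subset A'_{1+\eps}\subset(1+8\eps)A'_{1-\eps}$. The probability of
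$A'_{1+\eps}\setminus A'_{1-\eps}$ is thus at most the total variation distance
between $\mu+\tau Z$ and $(\mu+\tau Z)/(1+8\eps)$. By (G1) this is at most
$C\eps(\sqrt d+\|\mu\|)$.

Every point of $A''_{1+\eps}\setminus A''_{1-\eps}$ lies within distance
$2\eps\sqrt{t_+}$ of the complement of $A''_{1+\eps}$. By (G2) this set has
probability at most $C\eps d^{1/4}\sqrt{t_+}$.
\end{proof}

For fixed $b$, let $\pi(b,t)=P(\|X-H\|^2-\|X-b\|^2>t)$.

\begin{theorem}[Distribution of the split likelihood ratio statistic]\label{thm:main}
Assume (B1)--(B3). For every null hypothesis, every estimator, every splitting
ratio and every $t\in\R$, almost surely
\[
\big|P_\theta(\Lambda_n>t\mid D_1)-\pi(b,t)\big|
\le C\,\frac{d+\|b\|^2+\sqrt d\,t_+}{\sqrt{n_0}} .
\]
\end{theorem}

The proof brackets the log-likelihood between two quadratics, as Spokoiny
\cite{Spo} does. We center the quadratics at $\hat\theta$, so that
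Lemma~\ref{lem:shell} applies. The width of the bracket is random. We handle this
by conditioning on half of the sample, a simple relative of the randomized
concentration method of \cite{CS}.

\begin{proof}
Condition on $D_1$, and put $N=n_0$ and $B=d+\|b\|^2+\sqrt d\,t_+$. We may assume
$B\le c\sqrt N$ for a small $c$, since otherwise the claim is trivial. Then
$N\ge4d$, and $\hat u=b/\sqrt N$ satisfies $\|\hat u\|\le\min(r,1/K)/2$. We prove
the bound with ``$\ge t$'' in both events. The stated form follows by letting
thresholds decrease to $t$.

\emph{Step 1: the score at the estimator.} Divide $D_0$ into halves $J_1,J_2$
whose sizes differ by at most one. For $J\in\{J_1,J_2,D_0\}$, put
\[
V_J=N^{-1/2}\sum_{x\in J}\nabla f_{\hat u}(x),\qquad\tau_J^2=|J|/N\ge1/3 .
\]
Integrating the Hessian bound in (B1) gives
$\|\E V_J+\tau_J^2b\|\le K\|b\|^2/\sqrt N$. The variance bound in (B1) shows that
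the eigenvalues of $\mathrm{Cov}(\nabla f_{\hat u})^{1/2}$ are within
$K\|b\|/\sqrt N\le\frac12$ of one. Apply Lemma~\ref{lem:clt} to the standardized
summands, and then (G1). For every convex $A$ we obtain
\begin{equation}\label{eq:V}
\big|P(V_J\in A)-P(\tau_JZ-\tau_J^2b\in A)\big|\le CB/\sqrt N .
\end{equation}

\emph{Step 2: bracketing.} Let $V=V_{D_0}=\nabla L(b)$, and put
\[
U_j=\sqrt d+\|b\|+\|V_{J_j}\|+W_{J_j},\qquad U=\max(U_1,U_2).
\]
Then $\|V\|+W_{D_0}\le2U$ and $\E U^2\le CB$. The event
$\mathcal E=\Omega_{D_0}\cap\{U\le c\sqrt N\}$ therefore has probability at least
$1-CB/\sqrt N$. We work on $\mathcal E$ and set $R=8\|V\|+2\sqrt{t_+}$. For small
$c$, the expansion \eqref{eq:taylor} applies and $\|b\|+R<r\sqrt N$.

The event $\Lambda_n\ge t$ says that $2(L(b)-L(b+v))\ge t$ for every rescaled
null point $b+v$. We claim that this inequality is automatic when $\|v\|>R$. If
$\|b+v\|\le r\sqrt N$, it follows from \eqref{eq:taylor} and \eqref{eq:long}.
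Otherwise $L(b+v)\le-N/K$, whereas \eqref{eq:taylor} with $h=b$ and $v=-b$ gives
$2L(b)\ge-2\|b\|\|V\|\ge-4U^2$. Since $2N/K-4U^2\ge t$, the claim follows. By
\eqref{eq:long}, the constraints with $\|v\|>R$ in $G_a(V)\ge t$ are also
automatic for $a\ge\frac14$.

For $\|v\|\le R$, the coefficient in \eqref{eq:taylor} satisfies
$|a-1|\le\eps:=\max(\eps_1,\eps_2)$, where
\[
\eps_j=20K(U_j+\sqrt{t_+})/\sqrt N .
\]
For small $c$ we have $\eps\le\frac12$ on $\mathcal E$. Thus, on $\mathcal E$,
\[
V\in A_{1-\eps}\quad\Longrightarrow\quad\Lambda_n\ge t
\quad\Longrightarrow\quad V\in A_{1+\eps}.
\]

\emph{Step 3: the width of the bracket.} It follows that
\[
|P(\Lambda_n\ge t)-P(V\in A_1)|\le P(\mathcal E^c)
+\sum_{j=1}^2P\big(V\in A_{1+\eps_j}\setminus A_{1-\eps_j},\ \eps_j\le\tfrac12\big).
\]
For the term $j=1$, condition on $J_1$. This fixes $\eps_1$ and $V_{J_1}$, and
$V=V_{J_1}+V_{J_2}$. Apply \eqref{eq:V} with $J=J_2$ to the two convex sets
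$A_{1\pm\eps_1}-V_{J_1}$. Then apply Lemma~\ref{lem:shell} with
$\mu=V_{J_1}-\tau_{J_2}^2b$. The conditional probability is at most
\[
CB/\sqrt N+C\eps_1\big(U_1+d^{1/4}\sqrt{t_+}\big),
\]
and the expectation of this is at most $CB/\sqrt N$. The term $j=2$ is bounded in
the same way. Finally, \eqref{eq:V} with $J=D_0$ compares $P(V\in A_1)$ with
$P(X-b\in A_1)$, which is the required Gaussian probability.
\end{proof}

\begin{remark}
If $\E\|b\|^2=O(d)$ and $\log(1/\alpha)=O(\sqrt d)$, the power is
$\E\pi(b,t_\alpha)+O(d/\sqrt{n_0})$. The estimator need not be asymptotically
linear or normal. It may be penalized, Bayesian, or the MLE in a singular
submodel, as in a test of one factor against two. Both $\Theta_0$ and $\theta$
may vary with $n$, so parameters that approach a singularity of $\Theta_0$ at any
speed are covered.
\end{remark}

\subsection{The maximum likelihood estimator}

For the MLE the vector $b$ can be replaced by a Gaussian vector as well. Put
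\[
F(x,y)=\|x-H\|^2-\|x-\sqrt\rho\,y\|^2,\qquad\Lambda_\infty=F(X,Y).
\]

\begin{theorem}[Error bounds for the MLE]\label{thm:mle}
Assume (B1)--(B3), and let $\hat\theta$ maximize the likelihood of $D_1$ over
$\Theta$ whenever a maximizer exists. Let $\Theta_0$ be arbitrary.
\begin{enumerate}
\item[(a)] For every splitting ratio and every $t\in\R$,
\[
|P_\theta(\Lambda_n>t)-P(\Lambda_\infty>t)|\le C\,\frac{d/m_1+\sqrt d\,t_+}{\sqrt{n_0}}.
\]
\item[(b)] If $d\ge2$ and $\underline m\le m_0\le1-\underline m$ for some
$\underline m>0$, then, with $C$ depending also on $\underline m$,
\[
\sup_{t\in\R}|P_\theta(\Lambda_n>t)-P(\Lambda_\infty>t)|
\le C\,\frac d{\sqrt n}\Big(1+\frac\delta d\Big)^{3/2}.
\]
\end{enumerate}
For a linear hypothesis of dimension $k<d$, we have
$\Lambda_\infty\sim\mathrm{split}_{m_0}\text{-}\chi^2_{d-k,d}(\delta)$.
\end{theorem}

\begin{proof}
Note that $d/\sqrt{n_1}\le d/(m_1\sqrt{n_0})$. We may therefore assume
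$n_0,n_1\ge4d$ in both parts. Write $S_j=S_{D_j}$, and divide $D_1$ into halves
$D',D''$. For a subsample $D$, let $U_D=\sqrt d+\|S_D\|+W_D$. By (B1) and (B2),
$\E U_D^3\le Cd^{3/2}$ when $|D|\ge d$. Put $U_1=\max(U_{D'},U_{D''})$, so that
$\|S_1\|+W_{D_1}\le2U_1$.

The event $\mathcal E_1=\Omega_{D_1}\cap\{U_1\le c\sqrt{n_1}\}$ has probability at
least $1-C\sqrt{d/n_1}$. On it the MLE exists, and $b_1=b/\sqrt\rho$ has norm at
most $r\sqrt{n_1}$. Its likelihood is at least that of $\theta$, so
\eqref{eq:taylor} with $h=0$ gives $\|b_1\|\le8\|S_1\|<r\sqrt{n_1}$. Hence the
score of $D_1$ vanishes at $b_1$. Integrating the Hessian from $0$ to $b_1$ yields
\begin{equation}\label{eq:lin}
\|b_1-S_1\|\le(K\|b_1\|+W_{D_1})\|b_1\|/\sqrt{n_1}\le CU_1^2/\sqrt{n_1}.
\end{equation}

(a) We have $\E[\|b\|^2\mathbf 1_{\mathcal E_1}]\le64\rho d$ and
$1+\rho=1/m_1$. By Theorem~\ref{thm:main}, $P(\Lambda_n>t)$ is within the stated
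bound of $\E\pi(b,t)=\int P(F(x,b_1)>t)\,\gamma(dx)$. For each $x$, the set
$\{y:F(x,y)>t\}$ is a ball, possibly empty. It therefore suffices to prove
\[
|P(b_1\in A)-\gamma(A)|\le Cd/\sqrt{n_1}\qquad\text{for all balls }A.
\]
Lemma~\ref{lem:clt} gives this for $S_1$ in place of $b_1$. If $\mathcal E_1$
holds and exactly one of $b_1,S_1$ lies in $A$, then $S_1$ is within
$CU_1^2/\sqrt{n_1}$ of $\partial A$. Given $D'$, the vector $S_1$ is a translate
of $\tau S_{D''}$ with $\tau^2\ge1/3$. A spherical shell is a difference of two
balls. So, by Lemma~\ref{lem:clt} and (G3),
\[
P\big(\|S_1-\partial A\|\le CU_{D'}^2/\sqrt{n_1}\ \big|\ D'\big)
\le C(U_{D'}^2+d)/\sqrt{n_1}.
\]
Take expectations, and add the same bound with $D'$ and $D''$ exchanged.

(b) Let $U=\sqrt\delta+\max(U_{D_0},U_{D'},U_{D''})$ and
$\mathcal E=\Omega_{D_0}\cap\Omega_{D_1}\cap\{U\le c\sqrt n\}$. We show that,
whenever $n_0,n_1\ge4d$,
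\begin{equation}\label{eq:path}
P(\mathcal E^c)\le C\sqrt{(d+\delta)/n},\qquad
|\Lambda_n-F(S_0,S_1)|\le CU^3/\sqrt n\quad\text{on }\mathcal E .
\end{equation}
The first bound follows from (B3) and Markov's inequality. For the second, let
$L$ refer to $D_0$ and write
\[
F(x,y)=\inf_{h\in H}(\|h\|^2-2h^Tx)+2\sqrt\rho\,x^Ty-\rho\|y\|^2 .
\]
Some $h\in H$ has $\|h\|\le U$. At this point both $-2L(h)$ and
$\|h\|^2-2h^TS_0$ are at most $4U^2$. For $\|h\|\ge12U$ both are at least $4U^2$,
by \eqref{eq:taylor}, \eqref{eq:long} and the definition of $\Omega_{D_0}$. Their
infima over the null hypothesis may thus be restricted to $\|h\|\le12U$. There
the two functions differ by at most $CU^3/\sqrt n$. Also, by \eqref{eq:taylor}
and \eqref{eq:lin}, $2L(b)$ is within $CU^3/\sqrt n$ of
$2\sqrt\rho\,S_0^TS_1-\rho\|S_1\|^2$. This proves \eqref{eq:path}.

The function $F$ is concave in each argument separately. Two applications of
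Lemma~\ref{lem:clt} give
\[
\sup_t|P(F(S_0,S_1)>t)-P(\Lambda_\infty>t)|\le Cd/\sqrt n .
\]
It remains to bound $P(|F(S_0,S_1)-t|\le CU^3/\sqrt n)$. Put
$U'=\sqrt\delta+\max(U_{D_0},U_{D'})$, and define $U''$ in the same way from
$D''$. Then $U=\max(U',U'')$. Given $(D_0,D')$, the variable $F(S_0,S_1)$ is a
constant minus $\rho\tau^2\|S_{D''}-\mu\|^2$ for a fixed $\mu$. By
Lemma~\ref{lem:clt} and (G3),
\[
P\big(|F(S_0,S_1)-t|\le C(U')^3/\sqrt n\big)
\le C\,\frac{\E(U')^3}{\sqrt{nd}}+\frac{Cd}{\sqrt n}
\le C\,\frac{(d+\delta)^{3/2}}{\sqrt{nd}} .
\]
The same holds for $U''$, and (b) follows.
\end{proof}

\subsection{Optimality of the rate}

The order $d/\sqrt n$ is already attained by a hypothesis about one coordinate.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $n_0=n_1=N\ge d\ge2$. For $\vartheta=(\vartheta_1,w)\in\R\times\R^{d-1}$, let
\[
P_\vartheta=\mathcal N_d(\mu(\vartheta),\Id),\qquad
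\mu(\vartheta)=(\vartheta_1-\|w\|^2/2,\,w).
\]
Take $\Theta_0=\{\vartheta_1\le0\}$ and $\theta=(\sqrt{2d/N},0)$, so that
$\delta=4d$. Then (B1)--(B3) hold with absolute constants. With the MLE,
\[
P_\theta(\Lambda_n>t_\alpha)-P(\Lambda_\infty>t_\alpha)\ge c\min(1,d/\sqrt n),
\]
where $c>0$ depends only on $\alpha$.
\end{proposition}

\begin{proof}
Here $I=\Id$ and $f_u=\mu(u)^T\zeta-\|\mu(u)\|^2/2$, where $\zeta\sim\gamma$ is
the centered observation. Let $J=\Id+O(\|u\|)$ be the Jacobian of $\mu$, and let
$\Pi$ project onto the last $d-1$ coordinates. Then
\[
\nabla f_u=J^T(\zeta-\mu),\qquad\nabla^2f_u=-J^TJ-(\zeta_1-\mu_1)\Pi .
\]
This gives (B1) and (B2) for a small absolute $r$. If $\|u\|>r$, then
$\|\mu(u)\|\ge r/2$, and so $\sum_{x\in D}f_u(x)\le\|S_D\|^2-Nr^2/16$. This gives
(B3).

Take $X=S_{D_0}$ and $Y=S_{D_1}$, which are exactly standard normal. Write
$X=(X_1,X')$, $x=X_1+\sqrt{2d}$ and $Q=\|X-Y\|^2$. Then
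\[
\Lambda_\infty=x_+^2-Q,\qquad\Lambda_n=\|(x,X')-\mathcal P\|^2-Q,\qquad
\mathcal P=\{(y,w):y\le-\|w\|^2/(2\sqrt N)\}.
\]
Since $\mathcal P$ lies in the half-space $y\le0$, we always have
$\Lambda_n\ge\Lambda_\infty$. For $x>0$,
\begin{equation}\label{eq:gain}
\Lambda_n-\Lambda_\infty\ge\min_w\Big(\frac{x\|w\|^2}{\sqrt N}+\|X'-w\|^2\Big)
=\frac{x\|X'\|^2}{\sqrt N+x}.
\end{equation}
Let $x_*=\sqrt{Q+t_\alpha}$. For a large $C_\alpha$, the event
\[
|X_1-Y_1|\le C_\alpha,\qquad|x_*-\sqrt{2d}|\le C_\alpha,\qquad
\min(x_*^2,\|X'\|^2)\ge d/C_\alpha
\]
has probability at least $\frac12$. Condition on $(X-Y,X')$ in this event. Then
$X_1$ is normal with mean $(X_1-Y_1)/2$ and variance $\frac12$. Put
$s=c\min(1,d/\sqrt N)$, with $c$ so small that $s\le\min(1,x_*/2)$. The event
$x\in[x_*-s,x_*]$ has conditional probability at least a constant times $s$. On
it $\Lambda_\infty\le t_\alpha$, while \eqref{eq:gain} gives
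\[
\Lambda_n-t_\alpha\ge-2x_*s+\frac{x_*d}{2C_\alpha(\sqrt N+x_*)} .
\]
The right side is positive for small $c$, because $x_*\le\sqrt{2N}+C_\alpha$.
\end{proof}

\begin{remark}
When $x>0$, both statistics are unchanged if we test the linear hypothesis
$\vartheta_1=0$ instead. As $P(x\le0)\le e^{-d}$, the split chi-square law gives
the wrong limiting power in this example whenever $d/\sqrt n$ stays away from
zero. Defining the noncentrality through the Kullback--Leibler divergence does
not help, because $\delta$ here equals $2n$ times the divergence of $P_\theta$
from the null hypothesis.
\end{remark}

\section{Optimal splitting ratio}\label{sec:split}

\subsection{Arbitrary hypotheses}

The separation at which the power passes from zero to one can be found well
beyond $d=\sqrt n$. For $0<m<1$, define
\[
M(m)=\E\inf_{h\in T}\Big(\|h\|^2-\frac{2h^TX}{\sqrt m}\Big)-\frac d{1-m},
\]
so that $\E\Lambda_\infty=m_0M(m_0)$. Since
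$\|X/\sqrt m-T\|\ge\sqrt\delta-\|X\|/\sqrt m$, Jensen's inequality gives
\begin{equation}\label{eq:Mlow}
M(m)=\E\|X/\sqrt m-T\|^2-\frac d{m(1-m)}
\ge\big(\sqrt\delta-\sqrt{d/m}\big)_+^2-\frac d{m(1-m)} .
\end{equation}
Let $\Pi_m(X)$ be the point of the closure of $\sqrt m\,T$ nearest to $X$. It is
almost surely unique. The number $\mathrm{df}(m)=\E[X^T\Pi_m(X)]$ is the degrees
of freedom of the Gaussian null fit, in the covariance sense of \cite{Efr}.

\begin{theorem}[Detection boundary]\label{thm:det}
Consider a sequence of problems that satisfy (B1)--(B3) with the same $K,r$.
Suppose that $d\to\infty$, $d/n\to0$, $\log(1/\alpha)=o(d)$, and that $m_0$ stays
away from $0$ and $1$. Then the power of the SLRT with the MLE tends to one if
$\liminf M(m_0)/d>0$, and to zero if $\limsup M(m_0)/d<0$.

For any $T$ with at least two points, $M$ has a unique maximizer in $(0,1)$. It
is the unique solution of
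\[
\frac m{1-m}=\sqrt{\frac{\mathrm{df}(m)}d}.
\]
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $\delta=O(d)$ or that
$\delta/d\to\infty$.

In the first case, \eqref{eq:path} gives $\Lambda_n=F(S_0,S_1)+o_P(d)$. Bonis
\cite[Theorem 1]{Bon} shows that the quadratic Wasserstein distance between
$\gamma$ and the normalized sum of $N$ i.i.d.\ centered vectors $\xi$ with
covariance $\Id$ is at most
\[
14\,d^{1/4}\,\big\|\E[\xi\xi^T\|\xi\|^2]\big\|_{\mathrm{HS}}^{1/2}\big/\sqrt N .
\]
For $\xi=\nabla f_0$, (B1) and the Cauchy--Schwarz inequality bound the operator
norm of this matrix by $Cd$. The distance is therefore at most $Cd/\sqrt N$. So we
can couple $(S_0,S_1)$ with $(X,Y)$ at distance $o_P(\sqrt d)$. The two distances
in $F$ are Lipschitz functions of size $O_P(\sqrt d)$. Under the Gaussian law they
have bounded variance, by the Poincar\'e inequality. Hence
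\begin{equation}\label{eq:first}
\Lambda_n=m_0M(m_0)+o_P(d).
\end{equation}

In the second case, $M(m_0)/d\to\infty$ by \eqref{eq:Mlow}. By \eqref{eq:taylor}
and \eqref{eq:lin}, $L(b)=O_P(d)$. By \eqref{eq:taylor} and (B3), with probability
tending to one, $-2L\ge\min(m_0\delta/8,\,2n_0/K)$ on the null hypothesis. Thus
$\Lambda_n/d\to\infty$ in probability. The claims about the power follow in both
cases.

For the last statement, put $\sigma=m^{-1/2}>1$ and
$g(\sigma)=\E\inf_{h\in T}(\|h\|^2-2\sigma h^TX)$. Then
\[
M=g(\sigma)-d-d/(\sigma^2-1).
\]
The function $g$ is concave, so $M$ is strictly concave in $\sigma$. It tends to
$-\infty$ as $\sigma\downarrow1$. Restricting the infimum to two points of $T$
shows that it also tends to $-\infty$ as $\sigma\to\infty$. The minimizing $h$ in
the closure of $T$ is almost surely unique and equals $\sigma\Pi_m(X)$. Hence
$g'(\sigma)=-2\sigma\,\mathrm{df}(m)$, and
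$dM/d\sigma=2\sigma\{dm^2/(1-m)^2-\mathrm{df}(m)\}$.
\end{proof}

The range $d=o(n)$ in \eqref{eq:first} cannot be enlarged. In
Proposition~\ref{prop:lower} with $d$ of order $n$, the gain \eqref{eq:gain} is of
order $d$.

The maximizer of $M$ depends on the unknown $\theta$. Worst cases over classes of
hypotheses give rules that do not.

\begin{corollary}[Sharp detection constants]\label{cor:const}
In the setting of Theorem~\ref{thm:det}, let $m_0\to m$ and $\delta/d\to\Delta$.
The power tends to one if $\Delta>\Delta(m)$, where $\Delta(m)$ is as follows.
\begin{enumerate}
\item[(a)] If $T=h_0+\mathcal C$ for a closed cone $\mathcal C$ orthogonal to
$h_0$, and $k=d-\E\|X-\mathcal C\|^2$ satisfies $k/d\to\kappa$, then
$\Delta(m)=\kappa/m+1/(1-m)$.
\item[(b)] If $T$ is convex, then $\Delta(m)=1/\{m(1-m)\}$.
\item[(c)] If $T$ is arbitrary, then $\Delta(m)=\{1+(1-m)^{-1/2}\}^2/m$.
\end{enumerate}
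If $\Delta<\Delta(m)$, the power tends to zero in (a), for a half-space in (b),
and for a sphere centered at the origin in (c). The best ratios and constants are
\[
\begin{array}{c|ccc}
&\text{(a)}&\text{(b)}&\text{(c)}\\ \hline
m&\sqrt\kappa/(1+\sqrt\kappa)&1/2&(\sqrt5-1)/2\\
\Delta(m)&(1+\sqrt\kappa)^2&4&(11+5\sqrt5)/2
\end{array}
\]
where the case $\kappa=0$ is understood as the limit $m\downarrow0$.
\end{corollary}

\begin{proof}
In (a), orthogonality and scaling give $M(m)=\delta-k/m-d/(1-m)$.

In (b), if $\delta>0$ then $T$ lies in a half-space at distance $\sqrt\delta$ from
the origin. For that half-space, $\E\|X/\sqrt m-T\|^2$ lies between $\delta$ and
$\delta+1/m$. Now use the identity in \eqref{eq:Mlow}.

In (c), sufficiency follows from the inequality in \eqref{eq:Mlow}. For the
sphere, $M(m)/d\to\Delta-2\sqrt{\Delta/m}-1/(1-m)$, which is negative when
$\Delta<\Delta(m)$. With $s=\sqrt{1-m}$ we have $\Delta(m)=(1+s)/\{s^2(1-s)\}$.
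This is smallest when $s=1-s^2$, that is, when $m=s=(\sqrt5-1)/2$. The
minimizations in (a) and (b) are elementary.
\end{proof}

\begin{remark}
For a subspace, $k$ in (a) is the dimension. For a convex cone it is the
statistical dimension of \cite{ALMT}. At a singular point, counting parameters can
give the wrong ratio. If $\mathcal C$ consists of the vectors with at most half of
their $d-1$ coordinates nonzero, then
$\kappa=\E[X_1^2;|X_1|>\Phi^{-1}(3/4)]\approx0.93$. The best ratio is then $0.49$,
whereas the parameter count suggests $0.41$.
\end{remark}

\subsection{Linear hypotheses}

For a linear hypothesis with $k=o(d)$, Corollary~\ref{cor:const} says only that the
ratio should be small. We now determine its size, for the criterion that is
optimized numerically in \cite{SD}. Fix $\alpha\in(0,1)$ and a target power
$\beta\in(\frac12,1)$, and put $z=\Phi^{-1}(\beta)$. Let $\delta_\beta(m)$ be the
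infimum of those $\delta$ for which
$\mathrm{split}_m\text{-}\chi^2_{d-k,d}(\delta)$ gives probability at least
$\beta$ to $(t_\alpha,\infty)$.

\begin{theorem}[Optimal ratio for the split chi-square law]\label{thm:fine}
Let $m_*$ satisfy $\delta_\beta(m_*)\le\inf_m\delta_\beta(m)+1$, and put
$\rho_*=m_*/(1-m_*)$. Let $\rho_\circ$ be the positive solution of
\begin{equation}\label{eq:rule}
d\rho^2=k+t_\alpha+z\sqrt{2d\rho}.
\end{equation}
Then $\rho_*/\rho_\circ\to1$ as $d\to\infty$, uniformly in $0\le k<d$. In
particular,
\[
m_*\sim(2z^2/d)^{1/3}\quad\text{if }k/d^{1/3}\to0,\qquad
m_*\sim\frac{\sqrt k}{\sqrt k+\sqrt d}\quad\text{if }k/d^{1/3}\to\infty .
\]
\end{theorem}

\begin{proof}
We argue along arbitrary sequences with $d\to\infty$. Put $\rho=m/(1-m)$ and
\[
\phi(\rho)=d\rho+(k+t_\alpha)/\rho+z\sqrt{8d/\rho}.
\]
Its minimizer is $\rho_\circ$. Both $\phi(\rho_\circ)$ and $d\rho_\circ$ are at
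least a constant times $d^{2/3}$. As a function of $\log\rho$, the function $\phi$
has second derivative at least $\phi/4$. Therefore
\begin{equation}\label{eq:conv}
\phi(\rho)\ge\phi(\rho_\circ)\big\{1+\tfrac18\log^2(\rho/\rho_\circ)\big\}.
\end{equation}
With $x=m\delta$, the split chi-square variable can be written as
\[
\Lambda=x+2\sqrt xX_1+2\sqrt\rho\,X^TY-\rho\|Y\|^2-\sum_{i>d-k}X_i^2 .
\]
Its mean is $y=x-k-d\rho$. Its variance is $v+4y$, where $v=6k+8d\rho+2d\rho^2$.
Moreover,
\[
\delta=d+k+d\rho+k/\rho+(1+1/\rho)y .
\]

Suppose first that $k+d\rho\to\infty$. The eigenvalues of the quadratic part of
$\Lambda$ are at most $1+\rho$ in modulus, and the variance is at least
$2k+4d\rho+2d\rho^2$. So the eigenvalues are negligible compared with the standard
deviation, and $\Lambda$ is asymptotically normal, uniformly in $x\ge0$. The value
of $y$ at $\delta_\beta(m)$ is thus $(z+o(1))\sqrt v$. Next,
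\[
0\le(1+1/\rho)\sqrt v-\sqrt{8d/\rho}
\le\sqrt{8d\rho}+(1+1/\rho)\big(\sqrt{6k}+\rho\sqrt{2d}\big).
\]
The right side and $t_\alpha/\rho$ are both $o(\phi(\rho))$. To see this, use
$\sqrt d=o(\phi)$, $d\rho\le\phi$ and $\sqrt k+1=o(k+\sqrt{d\rho})$. Hence
\begin{equation}\label{eq:db}
\delta_\beta(m)=d+k+(1+o(1))\phi(\rho).
\end{equation}
This applies in particular to $\rho_\circ$.

Suppose next that $k+d\rho$ is bounded. Dropping the last sum increases
$\Lambda$. Given $Y$, the resulting variable is symmetric about
$x-\rho\|Y\|^2=x-d\rho+o_P(1)$. The power is therefore at most $\frac12+o(1)$,
uniformly in $x\le d\rho+t_\alpha/2$. So
$\delta_\beta(m)-d\ge t_\alpha/(2\rho)$, which is at least a constant times $d$.
But $\phi(\rho_\circ)=O(d^{2/3})$ for bounded $k$, so this case cannot occur for
$\rho_*$ along any subsequence.

Thus \eqref{eq:db} applies to $\rho_*$ as well, and
$\phi(\rho_*)/\phi(\rho_\circ)\to1$. By \eqref{eq:conv},
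$\rho_*/\rho_\circ\to1$. The two special cases follow from \eqref{eq:rule}.
\end{proof}

For $d=78$, $k=24$, $\alpha=0.05$ and $\beta=0.8$, equation \eqref{eq:rule} gives
$m\approx0.41$. This is the value computed in \cite{SD} for the factor analysis
example. The high-dimensional rule of thumb $0.52-\exp(-2.7k/d-1.05)$ fitted there
tends to $0.17$ as $k/d\to0$, whereas the optimal ratio tends to zero.
Theorem~\ref{thm:fine} concerns the Gaussian problem. In a smooth model,
Theorem~\ref{thm:mle}(a) bounds the error in the power at each ratio, including
small ratios.

\section{Extension to models with less smoothness}\label{sec:dqm}

If no rate is required, (A1) is enough for arbitrary hypotheses and estimators.

\begin{proposition}\label{prop:dqm}
Assume (A1). Fix $d$ and $h$, let $m_0$ converge to a limit in $(0,1)$, and let
$\theta=\theta_0+h/\sqrt n$. Define $H$ and $b$ with $I=I(\theta_0)$. Let
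$\Theta_0$ be any set, possibly depending on $n$, at distance $O(n^{-1/2})$ from
$\theta_0$. Suppose that, under $P_{\theta_0}$, the null MLE is consistent and
$\hat\theta$ is $\sqrt n$-consistent. Then, for every $t\ne0$,
\[
P_\theta(\Lambda_n>t\mid D_1)-\pi(b,t)\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
We begin as in the proof of \cite[Theorem 3.1]{SD}. Under (A1), the local
asymptotic normality expansion is uniform on bounded sets. The null MLE therefore
has log-likelihood at least $\ell_0(\theta_0)-O_P(1)$. Being consistent, it is
$\sqrt n$-consistent \cite[Corollary 5.53 and the proof of Theorem 5.39]{vdV}. By
contiguity and Le Cam's third lemma, under $P_\theta$ we obtain
\[
\Lambda_n=G_1(S-b)+o_P(1).
\]
Here $S$ is the standardized score of $D_0$ at $\theta_0$ minus
$\sqrt{m_0}I^{1/2}h$, and its law converges weakly to $\gamma$. Weak convergence
to $\gamma$ is uniform over convex sets \cite{RR}. For each $\eps>0$, the
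conditional probability thus lies between $\pi(b,t+\eps)-o_P(1)$ and
$\pi(b,t-\eps)+o_P(1)$.

It remains to show that $\pi(b,\cdot)$ is continuous at $t$, uniformly in $H$ and
in bounded $b$. Since $G_a(ay)=aG_1(y)$, we have $\{G_1\ge t/a\}=a^{-1}A_a$. By
(G1) and Lemma~\ref{lem:shell}, for $|a-1|\le\frac12$,
\[
\big|P(G_1(X-b)\ge t/a)-P(G_1(X-b)\ge t)\big|
\le C|a-1|\big(\sqrt d+\|b\|+d^{1/4}\sqrt{t_+}\big).
\]
As $t\ne0$, the values $t/a$ cover a neighborhood of $t$.
\end{proof}

Under (A2) and (A3), $b$ converges in law to $\sqrt\rho\,Y$ and $H$ converges to
$I^{1/2}(H_0-\sqrt{m_0}h)$. So \eqref{eq:SD} is a special case of
Proposition~\ref{prop:dqm}.

\section{Conclusion}\label{sec:concl}

In a smooth model, the power of the SLRT has a Gaussian approximation that, like
the validity of the test, requires nothing of the null hypothesis. The worst-case
error has order $d/\sqrt n$. The detection boundary derived from the approximation
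remains correct for all $d=o(n)$ and leads to explicit splitting ratios.

Some questions remain open. The hypothesis and the estimator may be singular, but
they must lie in a smooth ambient model, so general mixture models are not
covered. We have proved optimality in $d$ and $n$ for a fixed level and an even
split. We do not claim that the dependence of the bounds on $t$, or on extreme
splitting ratios, is optimal. We have also not treated cross-fitted or subsampled
statistics.

\appendix
\section{Proof of Lemma~\ref{lem:clt}}

We use Bergstr\"om's induction \cite{Saz}, together with Zhilova's device of
matching three moments by a vector that has a Gaussian component \cite{Zh22}. For
a signed measure $\nu$, let $|\nu|_{\rm c}$ be the supremum of $|\nu(A)|$ over
convex $A$. Let $\gamma_\sigma$ be the law of $\sigma Z$.

\paragraph{Step 1: smoothing.} We show that, for every probability measure $\mu$
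and $0<\sigma\le\frac14$,
\begin{equation}\label{eq:smooth}
|\mu-\gamma|_{\rm c}\le2|(\mu-\gamma)*\gamma_\sigma|_{\rm c}+C\sigma\sqrt d .
\end{equation}
By monotone approximation it suffices to consider closed convex sets $A\ne\R^d$
with nonempty interior. The signed distance $g(x)=\|x-A\|-\|x-A^c\|$ is convex, and
$\|\nabla g\|=1$ almost everywhere. Its Laplacian is a nonnegative measure. For
bounded Lipschitz $\psi\ge0$, Gaussian integration by parts therefore gives
$\E\psi'(g(Z))\le\E[\psi(g(Z))\|Z\|]$. Let $\psi$ rise linearly from $0$ to $1$ on
$[-s,s]$, fall linearly to $0$ on $[s,s+1]$, and vanish elsewhere. Then
\[
\gamma(|g|\le s)\le2s\,\E\big[(1+\|Z\|)\mathbf 1\{g(Z)\le s+1\}\big]
\le4s\sqrt d\;\gamma(g\le s+1)^{1/2}.
\]
Let $\lambda\ge0$ be minimal such that $A_*=\{g\le\lambda\}$ has measure at least
$\frac34$, and take $s=2\sigma\lambda\le\lambda/2$. If $\lambda\ge2$, the Gaussian
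isoperimetric inequality gives $\gamma(g\le s+1)\le\Phi(2-\lambda/2)$. Hence
$\gamma(|g|\le s)\le C\sigma\sqrt d$ for every value of $\lambda$. Define
\[
A^+=(1+\sigma)\{g\le s\},\qquad A^-=(1-\sigma)\{g\le-s\}.
\]
By (G1), $|\gamma(A^\pm-\sigma z)-\gamma(A)|\le C\sigma(\sqrt d+\|z\|)$. By
convexity of $g$, we have $A\subset A^+-\sigma z$ for $z\in A_*$, and
$A^--\sigma z\subset A$ for $-z\in A_*$.

If $\mu(A)\ge\gamma(A)$, integrate $(\mu-\gamma)(A^+-\sigma z)$ with respect to
$\gamma(dz)$. Otherwise integrate $(\gamma-\mu)(A^--\sigma z)$. In both cases,
\[
|(\mu-\gamma)*\gamma_\sigma|_{\rm c}
\ge\tfrac34|\mu(A)-\gamma(A)|-\tfrac14|\mu-\gamma|_{\rm c}-C\sigma\sqrt d .
\]
Taking the supremum over $A$ proves \eqref{eq:smooth}.

\paragraph{Step 2: replacing one summand.} Let $\zeta,\tilde\zeta$ have the same
first and second moments. Suppose both satisfy the exponential moment condition
with a constant $K'$ that depends only on $K$. We show that, for
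$0<a\le d^{-1/2}$,
\begin{equation}\label{eq:kernel}
\|\mathcal L(a\zeta+Z)-\mathcal L(a\tilde\zeta+Z)\|_{\rm TV}\le C(a^3d^{3/4}+a^4d),
\end{equation}
and that the first term can be omitted if the third moments also agree.

Expand $e^{x^Tz-\|x\|^2/2}=\sum_{j\ge0}h_j(z;x)$ in Hermite polynomials. Here $h_j$
is homogeneous of degree $j$ in $x$. In $L^2(\gamma)$, terms of different degree
are orthogonal, and $\langle h_j(\cdot;x),h_j(\cdot;y)\rangle=(x^Ty)^j/j!$. The
remainder $R_x=\sum_{j\ge4}h_j(\cdot;x)$ thus satisfies
\[
|\langle R_x,R_y\rangle|\le(x^Ty)^4e^{|x^Ty|},\qquad
\|R_x\|_{L^1(\gamma)}\le C(1+\|x\|^3).
\]
Let $\zeta'$ be an independent copy of $\zeta$, and put $q=1/(2K'a^2)$. We have
$\E\|\zeta\|^j\le Cd^{j/2}$ for $j\le7$. Conditioning on $\zeta'$ and using the
exponential moment of $\zeta^T\zeta'/\|\zeta'\|$, we get
\[
\big\|\E[R_{a\zeta};\|\zeta\|\le q]\big\|_{L^2(\gamma)}^2
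\le a^8\,\E\big[(\zeta^T\zeta')^4e^{a^2|\zeta^T\zeta'|};\|\zeta'\|\le q\big]
\le Ca^8d^2 .
\]
The remaining part satisfies
\[
\big\|\E[R_{a\zeta};\|\zeta\|>q]\big\|_{L^1(\gamma)}
\le C\,\E\big[(1+a^3\|\zeta\|^3)\|\zeta\|^4\big]/q^4\le Ca^8d^2\le Ca^4d .
\]
Finally,
$\|\E h_3(\cdot;a\zeta)\|^2_{L^2(\gamma)}=a^6\E(\zeta^T\zeta')^3/6\le Ca^6d^{3/2}$.
The same bounds hold for $\tilde\zeta$. The terms of each degree for which the
moments agree cancel, and \eqref{eq:kernel} follows.

\paragraph{Step 3: induction.} Let $\mu_N$ be the law of $N^{-1/2}\sum_i\xi_i$, and
put $e_N=|\mu_N-\gamma|_{\rm c}$. Let
\[
\eta_i=Z_i/\sqrt2+2B_i\xi_i',
\]
where $Z_i\sim\gamma$, $B_i$ is Bernoulli with mean $\frac18$, $\xi_i'$ is a copy
of $\xi_i$, and all are independent. Then $\eta_i$ and $\xi_i$ have the same moments
up to order three. Fix $Q\ge1$ and put $\sigma^2=Qd/N$. Let $\nu_j$ be the law of
\[
N^{-1/2}(\xi_1+\dots+\xi_j+\eta_{j+1}+\dots+\eta_N)+\sigma Z .
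\]
Then
\[
\nu_j-\nu_{j-1}=\mathcal L\Big(N^{-1/2}\sum_{i<j}\xi_i\Big)*\omega_j ,
\]
where $\omega_j$ is $\mathcal L(\xi_j/\sqrt N)-\mathcal L(\eta_j/\sqrt N)$ convolved
with the law of the remaining terms. Those terms include an independent Gaussian
vector with covariance $N^{-1}\{Qd+(N-j)/2\}\Id$. By \eqref{eq:kernel},
\[
\|\omega_j\|_{\rm TV}\le\frac{Cd}{\{Qd+(N-j)/2\}^2},\qquad
\sum_{j=1}^N\|\omega_j\|_{\rm TV}\le\frac CQ .
\]
For $j\le N/2+1$ the first bound is at most $Cd/N^2$. For larger $j$, replace
$\xi_1,\dots,\xi_{j-1}$ by standard normal vectors. This changes $\nu_j-\nu_{j-1}$
by at most $e_{j-1}\|\omega_j\|_{\rm TV}$ on each convex set. After the
replacement, the Gaussian component has covariance at least $\frac12\Id$, so
\eqref{eq:kernel} bounds what is left by $Cd/N^2$. Thus, for $N\ge2$,
\[
|\nu_N-\nu_0|_{\rm c}\le\frac{Cd}N+\frac CQ\max_{N/2\le j<N}e_j .
\]
Next replace the $\eta_i$ in $\nu_0$ by standard normal vectors, one at a time. At
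each stage the other terms contain a Gaussian vector with covariance at least
$\max(\frac12,d/N)\Id$. So \eqref{eq:kernel} gives
$|\nu_0-\gamma*\gamma_\sigma|_{\rm c}\le Cd/\sqrt N$. Since
$\nu_N=\mu_N*\gamma_\sigma$, inequality \eqref{eq:smooth} yields
\[
e_N\le\frac{C_0}Q\max_{N/2\le j<N}e_j+C_0\sqrt Q\,\frac d{\sqrt N},
\]
with $C_0\ge4$ depending only on $K$. This is trivially true also when
$\sigma>\frac14$. Choose $Q=2\sqrt2\,C_0$. Induction on $N$, starting from
$e_1\le1$, gives $e_N\le2C_0\sqrt Q\,d/\sqrt N$.\qed

\end{document}
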